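\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\widetilde}

\title{Fujita very ampleness for equalized torus actions}
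\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$ with a torus action, and let $L$ be an ample line bundle on $X$. Assume that the action is equalized, that is, positively proportional weights at a fixed point coincide. We prove that $K_X+mL$ is very ample for $m\geq n+2$, provided that $L$ is globally generated on each fixed component of dimension at least three. Thus Fujita's very ampleness conjecture holds for equalized actions of any complexity whose fixed locus has dimension at most two. A second theorem, on solvable groups, gives the conjecture for GKM varieties in every characteristic and for complex projective manifolds carrying a vector field with a single zero. The bound $n+2$ is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n\geq1$. Fujita conjectured that $K_X+mL$ is globally generated for $m\geq n+1$ and very ample for $m\geq n+2$. A recent preprint of OpenAI proves the first assertion \cite{OpenAI}. The second is open already for threefolds. Reider proved it for surfaces \cite{Reider}, and it holds for abelian varieties, for toric varieties \cite{Mustata,Payne}, and when $L$ is globally generated \cite[Section~1.8]{Lazarsfeld}. Dao has recently added projective bundles over curves \cite{Dao}. For torus actions without a dense orbit, the theorems of Altmann--Ilten in complexity one \cite{AltmannIlten} and of Laface on projectivized toric vector bundles \cite{Laface} concern global generation. Here we prove very ampleness for a class of actions in which the dimension and the complexity are arbitrary.

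Let a torus $T$ act nontrivially on $X$. Each connected component $F$ of the fixed locus $X^T$ is smooth, and its normal bundle decomposes into weight subbundles
\[
 N_F=\bigoplus_{\chi\neq0}N_{F,\chi}.
\]
We call the action \emph{equalized} if, for every $F$, two weights of $N_F$ that are positive rational multiples of one another are equal. For $T=\CC^*$ the term usually means that all normal weights are $\pm1$ \cite{RW,ORSW}; these are the semifree actions, and they satisfy our condition. So do \emph{GKM varieties}, the smooth projective $T$-varieties with isolated fixed points at which the tangent weights are pairwise linearly independent. Our main result is the following.

\begin{maintheorem}
\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $n$ with an equalized torus action, and let $L$ be ample. Suppose that, for each fixed component $F$, either $\dim F\leq2$ or $L|_F$ is globally generated. Then $K_X+mL$ is very ample for every $m\geq n+2$.
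\end{maintheorem}

The hypothesis holds for all $L$ when $\dim X^T\leq2$, so these varieties satisfy Fujita's very ampleness conjecture; see Corollary~\ref{cor:fujita}. The central point of the proof is that $N_F^\vee\otimes L|_F$ is nef. It implies that $L$ minus the exceptional divisor is nef on the blow-up of $F$, and hence that adjoint sections extend from infinitesimal neighborhoods of $F$. This yields a necessary and sufficient condition for very ampleness that involves only the fixed components, whatever their dimensions (Proposition~\ref{prop:criterion}). No lower bound for the Seshadri constants of $L$ at points is needed, and none exists when $X^T$ contains a surface.

The second result holds over any algebraically closed field. If a connected solvable linear algebraic group $B$ acts on $X$, put
\[
 \delta(L):=\inf\left\{\frac{L\cdot C}{\mult_xC}\;\middle|\;C\subset X\text{ a $B$-invariant curve},\ x\in C\right\}.
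\]

\begin{maintheorem}
\label{thm:solvable}
Let a connected solvable linear algebraic group $B$ act on a smooth projective variety $X$ of dimension $n$, in any characteristic, and let $L$ be ample. Suppose that $X^B$ is finite, or that $B$ is a torus and $\dim X^B\leq1$. Then $K_X+mL$ is globally generated if $m\delta(L)>n$, and very ample if $m\delta(L)>n+1$.
\end{maintheorem}

When the invariant curves are smooth, $\delta(L)\geq1$ and we obtain Fujita's bounds. This applies to GKM varieties in every characteristic, and to complex projective manifolds with a vector field vanishing at exactly one point; see Corollaries~\ref{cor:gkm} and~\ref{cor:field}.

\section{Proof of Theorem 1}

\subsection{Invariant curves and fixed points}

Varieties and curves are reduced and irreducible, and $\PP(V)$ parametrizes one-dimensional quotients. In this subsection the ground field is any algebraically closed field, and $B$ is a connected solvable linear algebraic group acting on a smooth projective variety $X$.

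We use three standard facts. By Borel's theorem, every nonempty projective $B$-scheme has a fixed point. By Mori's cone theorem \cite{Mori}, the closed cone of curves of $X$ is generated by its $K_X$-nonnegative part and by curves $C$ with $0<-K_X\cdot C\leq n+1$. In particular $K_X+mL$ is ample for $L$ ample and $m\geq n+2$. Finally, every line bundle $M$ on $X$ has a $B$-linearization, because $X$ is normal and $\operatorname{Pic}B=0$ \cite{Brion}. We fix one, and for $x\in X^B$ we call the character of $B$ on the fiber of $M$ at $x$ the \emph{$M$-weight} of $x$. It is constant on connected components of $X^B$.

The first two lemmas are well known; see \cite{Hirschowitz} and \cite{RW}, respectively.

\begin{lemma}
\label{lem:nef-test}
A $\QQ$-Cartier divisor on a projective $B$-variety is nef if it has nonnegative degree on every invariant curve.
\end{lemma}

\begin{proof}
Given a curve $C$, the closure of the orbit of $[C]$ in the Hilbert scheme contains a fixed point. The associated effective cycle is numerically equivalent to $C$, and its components are invariant because $B$ is connected.
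\end{proof}

\begin{lemma}
\label{lem:weights}
Let $C\subset X$ be an invariant curve not contained in $X^B$, with normalization $\nu$, and let $M$ be ample. If $p\neq q$ and both $\nu(p)$ and $\nu(q)$ are fixed, then their $M$-weights are different.
\end{lemma}

\begin{proof}
The rational variety $B$ dominates the normalization, which is therefore $\PP^1$. The fibers of $\nu$ over fixed points are finite and invariant, so $p$ and $q$ are fixed. Thus $B$ acts on $\PP^1$ through a nontrivial character $\chi$. The weights of $\nu^*M$ at $p$ and $q$ differ by $\pm(M\cdot C)\chi\neq0$.
\end{proof}

\begin{lemma}
\label{lem:localize}
An ample line bundle $M$ on $X$ is very ample if
\begin{enumerate}
\item[(a)] $H^0(X,M)\to M\otimes\OO_X/\mm_x^2$ is surjective for every $x\in X^B$, and
\item[(b)] $H^0(X,M)$ separates any two fixed points having the same $M$-weight.
\end{enumerate}
\end{lemma}

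\begin{proof}
By (a) and Borel's theorem, $M$ has no base points. It therefore defines an equivariant morphism $\varphi\colon X\to P=\PP(H^0(X,M))$, which is finite since $M$ is ample. Suppose that $\OO_P\to\varphi_*\OO_X$ is not surjective. The support of the cokernel then contains a fixed point $y$. The fiber $\varphi^{-1}(y)$ is finite and invariant, so it consists of fixed points. They have the same $M$-weight, because $M\simeq\varphi^*\OO_P(1)$ equivariantly. By (b) the fiber is a single point, and by (a) it is reduced. Nakayama's lemma shows that $\OO_P\to\varphi_*\OO_X$ is surjective at $y$, a contradiction. Hence $\varphi$ is a closed immersion.
\end{proof}

The next lemma is known for semifree $\CC^*$-actions \cite{ORSW}.

\begin{lemma}
\label{lem:transversal}
Let $B=T$ be a torus whose action is equalized. Let $C\not\subset X^T$ be an invariant curve, with normalization $\nu\colon\PP^1\to C$. Then $C$ is smooth. If $\nu(p)$ lies in a fixed component $F$, then $\II_F\cdot\OO_{\PP^1}$ has order one at $p$.
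\end{lemma}

\begin{proof}
Choose a coordinate $t$ on $\PP^1$ that vanishes at $p$ and is an eigenfunction of nonzero weight. On an invariant affine neighborhood of $x=\nu(p)$, choose eigenfunctions $z_1,\dots,z_n$ forming a system of local parameters at $x$. Each $\nu^*z_i$ is zero or a nonzero multiple of some $t^{e_i}$ with $e_i\geq1$. In the second case the weight of $z_i$ is $e_i$ times that of $t$. As the action is equalized, all exponents that occur have the same value $e$. Every function in $\OO_{X,x}$ thus pulls back to a power series in $t^e$. Since $\nu$ is birational, $e=1$.

So some $z_i$ of nonzero weight pulls back to a nonzero multiple of $t$. It vanishes on $F$, which proves the second assertion. Moreover, $\nu$ is unramified at both fixed points of $\PP^1$, and their images are distinct by Lemma~\ref{lem:weights}. The rest of $C$ is a single orbit, so $C$ is smooth.
\end{proof}

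\subsection{Nefness after blowing up fixed components}

For the remainder of this section the ground field is $\CC$, the action of $T$ on $X$ is equalized, and $L$ is ample. For a fixed component $F$, let $c_F$ be its codimension and put
\[
 V_F:=N_F^\vee\otimes L|_F.
\]

\begin{lemma}[Conormal estimate]
\label{lem:conormal}
The vector bundle $V_F$ is nef.
\end{lemma}

\begin{proof}
Fix a weight $\chi$ of $N_F$. We first embed the total space of $N_{F,\chi}$ in $X$. Let $X'$ be the connected component of $X^{\ker\chi}$ containing $F$. It is smooth and projective, and $T/\ker\chi\simeq\Gm$ acts on it. The normal bundle of $F$ in $X'$ is $\bigoplus_{j\in\mathbb Z\setminus\{0\}}N_{F,j\chi}$, and the only positive $j$ that occurs is $1$. Consider the locally closed subset
\[
 U=\bigl\{y\in X'\;\big|\;\lim_{t\to0}t\cdot y\in F\bigr\}.
\]
By the theorem of Bia\l ynicki-Birula \cite{BB}, the limit map $U\to F$ is, locally on $F$, equivariantly isomorphic to the projection from a product with the positive-weight part of the normal space. Here $\Gm$ acts on that space by scalar multiplication. The transition maps commute with scalars and are therefore linear. So $U$ is a vector bundle over $F$, isomorphic to the normal bundle $N_{F,\chi}$ of its zero section.

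Now let $g\colon C\to F$ be a morphism from a smooth projective curve, and let $Q\subset g^*N_{F,\chi}$ be a line subbundle. By the Barton--Kleiman criterion \cite[Proposition~6.1.18]{Lazarsfeld}, the summand $N_{F,\chi}^\vee\otimes L|_F$ of $V_F$ is nef if we always have
\begin{equation}
\label{eq:degree}
 \deg Q\leq\deg g^*L.
\end{equation}
We may assume that $\deg Q>0$. Complete the total space of $Q$ to a ruled surface $S_0\to C$, with zero section $C_0$, section at infinity $C_\infty$, and general fiber $\ell$. Then $C_0\equiv C_\infty+(\deg Q)\ell$. The composition $Q\to U\subset X$ is a rational map on $S_0$, regular outside $C_\infty$. Resolve it by a birational morphism $\sigma\colon S\to S_0$ that is an isomorphism over $S_0\setminus C_\infty$, and let $h\colon S\to X$ be the resulting morphism.

Since $h^*L$ is nef and $\sigma^*C_\infty$ is effective, $h^*L\cdot\sigma^*C_\infty\geq0$. Since $h$ is not constant on $\ell$, we have $h^*L\cdot\sigma^*\ell\geq1$. Therefore
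\[
 \deg g^*L=h^*L\cdot\sigma^*C_0
 =h^*L\cdot\sigma^*C_\infty+(\deg Q)\,(h^*L\cdot\sigma^*\ell)\geq\deg Q,
\]
which is \eqref{eq:degree}.
\end{proof}

Let $Z$ be a union of fixed components that all have the same weight with respect to some ample line bundle. For instance, $Z$ may be a single component. Let $\rho\colon\wt X\to X$ be the blow-up of $Z$, and let $E_F=\PP(N_F^\vee)$ be the exceptional divisor over $F\subset Z$. If $c_F=1$, then $\rho$ is an isomorphism near $F$ and $E_F=F$.

\begin{lemma}
\label{lem:blowup}
For rational numbers $0\leq\lambda_F\leq1$, the divisor $H=\rho^*L-\sum_{F\subset Z}\lambda_FE_F$ is nef.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:nef-test}. The restriction of $\rho^*L-E_F$ to $E_F$ is the tautological class of $\PP(V_F)$, which is nef by Lemma~\ref{lem:conormal}. The class $H|_{E_F}$ is a convex combination of this class and $\rho^*L|_{E_F}$. So $H$ is nonnegative on curves contained in some $E_F$.

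Any other invariant curve is the strict transform $\wt C$ of an invariant curve $C\not\subset Z$. If $C$ is pointwise fixed, it lies in a fixed component disjoint from $Z$, and $H\cdot\wt C=L\cdot C>0$. Otherwise, by Lemma~\ref{lem:weights}, at most one point of the normalization of $C$ maps to $Z$. Lemma~\ref{lem:transversal} then gives $\sum_FE_F\cdot\wt C\leq1$, and so $H\cdot\wt C\geq L\cdot C-1\geq0$.
\end{proof}

\subsection{Extension from the fixed locus}

Write $M:=K_X+mL$.

\begin{proposition}
\label{prop:extension}
Let $Z$ be as above and let $k\geq0$. If $m>c_F+k$ for every component $F$ of $Z$, then the map
\[
 H^0(X,M)\longrightarrow H^0\bigl(X,M\otimes\OO_X/\II_Z^{k+1}\bigr)
\]
is surjective.
\end{proposition}

\begin{proof}
Put $E=\sum_FE_F$. Since $K_{\wt X}=\rho^*K_X+\sum_F(c_F-1)E_F$, we have
\[
 \rho^*M-(k+1)E=K_{\wt X}+\rho^*L+\Bigl((m-1)\rho^*L-\sum_F(c_F+k)E_F\Bigr).
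\]
The last term is nef by Lemma~\ref{lem:blowup}, and $\rho^*L$ is nef and big. By Kawamata--Viehweg vanishing, the left side has no first cohomology. Its direct image is $M\otimes\II_Z^{k+1}$, so the Leray spectral sequence gives $H^1(X,M\otimes\II_Z^{k+1})=0$.
\end{proof}

\begin{proposition}
\label{prop:criterion}
Let $m\geq n+2$. Then $M$ is very ample if and only if, for every fixed component $F$, the line bundle $M|_F$ is very ample and $N_F^\vee\otimes M|_F$ is globally generated.
\end{proposition}

\begin{proof}
Assume the conditions on the fixed components. Since $M$ is ample, it suffices to check (a) and (b) of Lemma~\ref{lem:localize}. Proposition~\ref{prop:extension} applies with $k=0$ and $k=1$, as $m>c_F+1$.

Let $x\in F$ and take $Z=F$. By the case $k=0$, global sections of $M$ separate the points of $F$ and generate the $1$-jets of $M|_F$ at $x$. By the case $k=1$, every section of $M\otimes\II_F/\II_F^2=N_F^\vee\otimes M|_F$ lifts to $X$. The differentials at $x$ of sections vanishing on $F$ thus span the conormal space. This proves (a), and also (b) for two points of the same component. If two different components $F,F'$ have the same $M$-weight, take $Z=F\cup F'$ and $k=0$. We obtain a section that vanishes on $F'$ and not at a given point of $F$. This proves (b).

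Conversely, if $M$ is very ample, so is $M|_F$. For $x\in F$, the map $H^0(X,M)\to M\otimes\OO_X/\mm_x^2$ is surjective and equivariant. The fiber of $N_F^\vee\otimes M|_F$ at $x$ is the sum of those weight spaces of the target whose weights differ from the $M$-weight of $F$. It is therefore spanned by the images of eigensections with these weights. Such eigensections vanish on $F$, so they define sections of $N_F^\vee\otimes M|_F$.
\end{proof}

\subsection{Adjoint bundles on a fixed component}

In this subsection $F$ is any smooth complex projective variety, $L$ is ample on $F$, and $V$ is a nef vector bundle of rank $c\geq1$ on $F$. We need the following form of Griffiths vanishing. If $A$ is a line bundle and $\Delta$ is an effective $\QQ$-divisor with $A-\Delta$ ample, then
\begin{equation}
\label{eq:griffiths}
 H^i\bigl(F,\omega_F\otimes\det V\otimes\Sym^jV\otimes A\otimes\JJ(\Delta)\bigr)=0
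 \qquad(i>0,\ j\geq0),
\end{equation}
where $\JJ(\Delta)$ is the multiplier ideal. To see this, let $\pi\colon\PP(V)\to F$ be the projection and $\xi$ the tautological class. As $\xi$ is nef and $\pi$-ample, $(c+j)\xi+\pi^*(A-\Delta)$ is ample. As $\pi$ is smooth, $\JJ(\pi^*\Delta)=\pi^*\JJ(\Delta)$. Now \eqref{eq:griffiths} follows from Nadel vanishing \cite[Theorem~9.4.8]{Lazarsfeld} for $K_{\PP(V)}+(c+j)\xi+\pi^*A$, by pushing forward to $F$.

The next argument comes from the proofs of Reider's theorem by vanishing \cite{Sakai,EL}.

\begin{lemma}
\label{lem:boundary}
If $\dim F=2$ and $x\in F$, there is an effective $\QQ$-divisor $\Delta\equiv\frac83L$ with $\lfloor\Delta\rfloor=0$ and $\mult_x\Delta\geq2$.
\end{lemma}

\begin{proof}
Put $\lambda=8/3$ and $d=L^2$. Let $\sigma$ be the blow-up of $x$, with exceptional curve $E$. The class $R=\lambda\sigma^*L-2E$ is big, since $R^2=\lambda^2d-4>0$ and $R\cdot\sigma^*L>0$. Let $R=P+N$ be its Zariski decomposition. Then $P^2\geq R^2$, and the Hodge index theorem gives
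\[
 (P\cdot\sigma^*L)^2\geq d(\lambda^2d-4)>(\lambda d-1)^2,
\]
where the last inequality holds because $(2\lambda-4)d>1$. Hence $N\cdot\sigma^*L<1$, and every coefficient of $\sigma_*N$ is less than one.

Since $P$ is nef and big, there is an effective divisor $G$ such that $P-\eta G$ is ample for all small rational $\eta>0$. Fix such an $\eta$ with $\lfloor\sigma_*(N+\eta G)\rfloor=0$. Let $H$ be a general member of $|s(P-\eta G)|$, with $s$ large and divisible, and put $R'=N+\eta G+H/s$. Then $\Delta=\sigma_*R'$ satisfies $\Delta\equiv\lambda L$ and $\lfloor\Delta\rfloor=0$. From $R'\cdot E=2$ we get $R'=\sigma^*\Delta-2E$. As $R'$ is effective, $\mult_x\Delta\geq2$.
\end{proof}

\begin{proposition}
\label{prop:component}
Suppose that $\dim F\leq2$ or that $L$ is globally generated. For every $l\geq\dim F+1$, the line bundle $\omega_F\otimes\det V\otimes L^{l+1}$ is very ample, and
\[
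 \mathcal G:=\omega_F\otimes\det V\otimes V\otimes L^{l}
\]
is globally generated.
\end{proposition}

\begin{proof}
We may assume $\dim F\geq1$. Suppose first that $L$ is globally generated. By \eqref{eq:griffiths} with $\Delta=0$, both $\mathcal G$ and $\omega_F\otimes\det V\otimes L^l$ are $0$-regular with respect to $L$. A $0$-regular sheaf is globally generated, and a $0$-regular line bundle becomes very ample after tensoring with $L$ \cite[Theorem~1.8.5 and Example~1.8.22]{Lazarsfeld}.

Now let $\dim F\leq2$, and put $A=\det V+(l+1)L$. On a curve, $\deg A\geq3$, so $K_F+A$ is very ample. On a surface, $A^2\geq16$ and $A\cdot C\geq4$ for every curve $C$. Reider's theorem \cite{Reider}, which requires only $A^2\geq10$ and $A\cdot C\geq3$, shows that $K_F+A$ is very ample.

To generate $\mathcal G$ at $x$, take $\Delta=x$ if $F$ is a curve, and take $\Delta$ from Lemma~\ref{lem:boundary} if $F$ is a surface. In both cases $lL-\Delta$ is ample, and $\JJ(\Delta)$ defines a finite scheme containing $x$. By \eqref{eq:griffiths}, every section of $\mathcal G$ on this scheme lifts to $F$.
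\end{proof}

\subsection{The very ampleness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a fixed component and put $l=m-c_F-1\geq\dim F+1$. Adjunction gives $\omega_X|_F=\omega_F\otimes\det N_F^\vee$, and $\det V_F=\det N_F^\vee\otimes L^{c_F}|_F$. Hence
\begin{align*}
 M|_F&\simeq\omega_F\otimes\det V_F\otimes L^{l+1}|_F,\\
 N_F^\vee\otimes M|_F&\simeq\omega_F\otimes\det V_F\otimes V_F\otimes L^{l}|_F.
\end{align*}
By Lemma~\ref{lem:conormal} and Proposition~\ref{prop:component}, the first bundle is very ample and the second is globally generated. Proposition~\ref{prop:criterion} concludes the proof.
\end{proof}

\begin{corollary}[Fujita very ampleness]
\label{cor:fujita}
Fujita's very ampleness conjecture holds for the following smooth complex projective varieties:
\begin{enumerate}
\item those with an equalized torus action, for example a semifree $\CC^*$-action, each of whose fixed components has dimension at most two, is toric, or is a flag variety;
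\item those with an equalized torus action of complexity at most two;
\item the bundles $P\times^TY$, where $Y$ is a GKM variety for $T$ and $P$ is a principal $T$-bundle over a smooth projective variety $S$ of dimension at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), ample line bundles on toric varieties and flag varieties are globally generated. In (2) we may assume that $T$ acts faithfully and $\dim T\geq n-2$. Then $T$ acts faithfully on the tangent space at each fixed point, so $c_F\geq\dim T$ and $\dim F\leq2$. In (3), $T$ acts along the fibers. The fixed components are copies of $S$ indexed by $Y^T$, and their normal weights are the tangent weights of $Y$.
\end{proof}

\begin{remark}[Earlier work and scope]
Hering--Musta\c{t}\u{a}--Payne test positivity on the invariant curves of an equivariant blow-up in order to compute Seshadri constants of toric vector bundles \cite{HMP}. Laface combines such a test with Kodaira vanishing and the fixed point theorem to prove freeness on projectivized toric vector bundles \cite{Laface}. Lemma~\ref{lem:blowup} and Proposition~\ref{prop:extension} use the same technique. In \cite{Laface} the center is a fiber of a projective bundle, so its normal bundle is trivial. For a fixed component, the normal bundle has to be controlled, and this is the role of Lemma~\ref{lem:conormal}. Nef values of adjoint bundles on varieties with a $\CC^*$-action are studied in \cite{RW}.

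Theorem~\ref{thm:main} appears to be new. It does not settle the conjecture for arbitrary torus actions, even for those with finitely many fixed points; see Remark~\ref{rem:cusp}.
\end{remark}

\section{Proof of Theorem 2}

\subsection{Lifting weighted jets}

The ground field is again any algebraically closed field. The following lemma is a weighted version of Demailly's Seshadri criterion \cite{Demailly}. In positive characteristic we use the Frobenius trace argument of Musta\c{t}\u{a}--Schwede and Murayama \cite{MS,Murayama}.

Fix a finite set $\Sigma\subset X$, local parameters $z_1,\dots,z_n$ at each of its points, and positive integer weights $w=(w_1,\dots,w_n)$ with sum $|w|$. For $j\geq1$, let $\fa_j$ be the ideal cosupported on $\Sigma$ that is generated at each point of $\Sigma$ by the monomials $z^\alpha$ with $w\cdot\alpha\geq j$.

\begin{lemma}
\label{lem:jets}
Let $d\geq1$, and let $\rho\colon Y\to X$ be the blow-up of $\fb=\fa_d$, with $\fb\OO_Y=\OO_Y(-E)$. Suppose that $\rho^*L-(\varepsilon/d)E$ is nef for some rational $\varepsilon>0$. If $k\geq0$ and $m\varepsilon>|w|+k$, then $M=K_X+mL$ has a surjective evaluation map
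\[
 H^0(X,M)\longrightarrow M\otimes\OO_X/\fa_{k+1}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=|w|+k$ and $I=\fa_{k+1}$. Assume first that the characteristic is zero. The divisor $m\rho^*L-(\lambda/d)E$ is nef and big. Kawamata--Viehweg vanishing on a log resolution of $\fb$ gives $H^1(X,M\otimes\JJ)=0$, where $\JJ=\JJ(\fb^{\lambda/d})$ has finite cosupport. At a point of $\Sigma$, the monomial valuation $v$ with weights $w$ has log discrepancy $|w|$, and $v(\fb)\geq d$. So every $f\in\JJ$ satisfies $v(f)>\lambda-|w|=k$. Thus $\JJ\subset I$, and the assertion follows.

In characteristic $p>0$, let $q=p^e$ and $j=\lceil q\lambda/d\rceil$. We claim that $\fb^j$ lies in the Frobenius power $I^{[q]}$. Indeed, suppose that $w\cdot\alpha\geq q\lambda$, and write $\alpha=q\beta+\gamma$ with $0\leq\gamma_i<q$. Then $w\cdot\beta>k$, so $z^\alpha\in I^{[q]}$.

Choose an integer $s$ with $H=s\rho^*L-E$ ample. By Fujita's vanishing theorem, valid in every characteristic \cite[Theorem~1.4.35 and Remark~1.4.36]{Lazarsfeld}, there is an $r$ such that $H^1(Y,\rho^*K_X+rH+P)=0$ for every nef Cartier divisor $P$. Since $m\varepsilon>\lambda$, the divisor
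\[
 P=(qm-rs)\rho^*L-(j-r)E
\]
is nef for $e\gg0$. For such $e$ we also have $\rho_*\OO_Y(-jE)=\fb^j$, and therefore $H^1(X,\omega_X\otimes L^{qm}\otimes\fb^j)=0$. The top arrow in the diagram
\[
\begin{array}{ccc}
 H^0(X,\omega_X\otimes L^{qm})&\longrightarrow&\omega_X\otimes L^{qm}\otimes\OO_X/I^{[q]}\\
 \downarrow&&\downarrow\\
 H^0(X,\omega_X\otimes L^{m})&\longrightarrow&\omega_X\otimes L^{m}\otimes\OO_X/I
\end{array}
\]
is thus surjective. The vertical arrows are induced by the trace of the $e$-th iterate of Frobenius. On a smooth variety the trace is a surjection of sheaves, so the right arrow is surjective. Hence so is the bottom arrow.
\end{proof}

\subsection{Solvable group actions}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $k\in\{0,1\}$ and assume $m\delta(L)>n+k$. Choose a rational number $0<\varepsilon\leq\delta(L)$ with $m\varepsilon>n+k$. On the blow-up of a fixed point $x$, the divisor $\rho^*L-\varepsilon E$ is positive on contracted curves. On the strict transform of an invariant curve $C$ it has degree $L\cdot C-\varepsilon\mult_xC\geq0$. It is therefore nef by Lemma~\ref{lem:nef-test}. Lemma~\ref{lem:jets}, with $w=(1,\dots,1)$ and $d=1$, shows that $M=K_X+mL$ generates $k$-jets at $x$. For $k=0$, Borel's theorem now gives global generation.

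Let $k=1$. By the proof of Lemma~\ref{lem:nef-test}, every curve has $L$-degree at least $\delta(L)$, so $M$ is ample by the cone theorem. We have verified condition (a) of Lemma~\ref{lem:localize}. For (b), let $x\neq x'$ be fixed points with the same $M$-weight. If no invariant curve contains both, the computation above applies to the blow-up of $\Sigma=\{x,x'\}$, and Lemma~\ref{lem:jets} separates the two points.

Suppose instead that an invariant curve $C_0$ contains both. By Lemma~\ref{lem:weights}, every such curve is pointwise fixed. So $B$ is a torus, $C_0$ is a connected component of the smooth locus of fixed points $X^B$, and no other invariant curve contains both points. At each of $x,x'$ choose local parameters that are eigenfunctions, with $z_1$ restricting to a local parameter on $C_0$. Take $w=(2,1,\dots,1)$ and $d=2$. The ideal $\fb$ is then $(z_1)+\mm^2$ at each of the two points, and it is invariant.

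On the blow-up of $\fb$ we have $E\cdot\wt C_0=2$. Any other invariant curve $C$ meets $\Sigma$ in at most one point $y$, and then $E\cdot\wt C\leq2\mult_yC$ because $\fb\supset\mm_y^2$ near $y$. Hence $\rho^*L-(\varepsilon/2)E$ is nonnegative on all invariant strict transforms. It is positive on contracted curves, so it is nef. Since $m\varepsilon>n+1=|w|$, Lemma~\ref{lem:jets} applied to $0$-jets separates $x$ and $x'$.
\end{proof}

\begin{corollary}
\label{cor:gkm}
In every characteristic, both parts of Fujita's conjecture hold for smooth projective varieties with an equalized torus action whose fixed locus has dimension at most one. In particular, they hold for GKM varieties.
\end{corollary}

\begin{proof}
A pointwise fixed curve is a component of the fixed locus, hence smooth. The other invariant curves are smooth by Lemma~\ref{lem:transversal}. Thus $\delta(L)\geq1$ for every ample $L$.
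\end{proof}

\begin{corollary}
\label{cor:field}
Let $X$ be a smooth complex projective variety with a holomorphic vector field whose zero set is a single point. Then $K_X+mL$ is very ample for every ample $L$ and every $m\geq\dim X+2$.
\end{corollary}

\begin{proof}
Let $x$ be the zero. Its stabilizer in $\operatorname{Aut}^0(X)$ acts faithfully on $\OO_X/\mm_x^j$ for $j\gg0$, and so is a linear algebraic group. The vector field lies in its Lie algebra, hence in the Lie algebra of a Borel subgroup $B$. Every point of $X^B$ is a zero of the vector field, so $X^B=\{x\}$.

Let $C$ be an invariant curve. The unipotent radical of $B$ acts nontrivially on $C$. Otherwise $B$ would act through a torus, fixing two points of the normalization, and Lemma~\ref{lem:weights} would give two fixed points in $X$. So $C$ is the closure of an orbit of a subgroup $\mathbb G_a\subset B$. In an equivariant projective embedding this orbit has the form
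\[
 t\longmapsto\Bigl[\,\sum_{i=0}^{r}\frac{t^i}{i!}N^iv\Bigr],
 \qquad N^rv\neq0,\quad N^{r+1}v=0.
\]
The vectors $v,Nv,\dots,N^rv$ are linearly independent. Therefore $C$ is a rational normal curve in its span, and in particular it is smooth. Hence $\delta(L)\geq1$, and Theorem~\ref{thm:solvable} applies.
\end{proof}

\begin{remark}[Comparison with Seshadri bounds]
Seshadri constants at fixed points have been computed on invariant curves for toric varieties \cite{HMP}, flag varieties \cite{BHN}, Bott--Samelson varieties and wonderful compactifications \cite{BHK}, and simple $G$-varieties \cite{RoySaha}. The first paragraph of the proof of Theorem~\ref{thm:solvable} is that computation followed by the usual jet criterion. A bound $\varepsilon(L;x)\geq1$ at all points only bounds the two-point Seshadri constants by $1/2$, and the corresponding criterion separates points for $m>2n$. We reach $n+2$ because Lemma~\ref{lem:localize} requires only fixed points of equal weight to be separated.
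\end{remark}

\section{Sharpness}

Projective space is a GKM variety, and it carries a vector field with a single zero, given by a nilpotent Jordan block. Since $K_{\PP^n}+m\OO(1)=\OO(m-n-1)$, the bounds in Theorems~\ref{thm:main} and~\ref{thm:solvable} and in Corollary~\ref{cor:field} cannot be lowered. Taking $Z$ to be a point of $\PP^n$ shows the same for Proposition~\ref{prop:extension}. The next statement explains the restrictions on the fixed locus.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item If Fujita's very ampleness conjecture holds for all semifree $\CC^*$-actions with fixed locus of dimension $d$, then $K_F+(d+3)A$ is very ample for every ample $A$ on every smooth complex projective $d$-fold $F$.
\item In positive characteristic, for every $m\geq1$ there is a smooth projective threefold $X$ with an equalized $\Gm$-action, with fixed locus of dimension two, and an ample $L$ such that $K_X+mL$ is not globally generated.
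\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gm$ act in the standard way on the second factor of $X=F\times\PP^1$, and put $L=A\boxtimes\OO(1)$. The fixed locus consists of two copies of $F$, with normal weights $1$ and $-1$. On each of them $K_X+mL$ restricts to $K_F+mA$. This proves (1). For (2), Gu--Zhang--Zhang \cite{GZZ} construct, over any algebraically closed field of positive characteristic and for any $m\geq1$, a smooth projective surface $F$ with an ample $A$ such that $K_F+mA$ has a base point.
\end{proof}

The conclusion of (1) is not known for any $d\geq3$. By (2), Corollary~\ref{cor:gkm} does not extend to fixed surfaces.

\begin{remark}
\label{rem:cusp}
Lemma~\ref{lem:blowup} fails for general torus actions, as an equivariant variant of Miranda's example \cite[Example~5.2.1]{Lazarsfeld} shows. Let $\Gm$ act on $\PP^2$ with weights $(0,a,a+1)$, where $a\geq2$. The invariant curve $x_1^{a+1}=x_0x_2^a$ has multiplicity $a$ at the isolated fixed point $x=[1:0:0]$, and it is smooth at $y=[0:0:1]$. Blow up $y$, and then repeatedly the point of the strict transform lying over $y$, for a total of $(a+1)^2+1$ blow-ups. The action lifts, and the final strict transform $C$ has $C^2=-1$.

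For an ample divisor $H$, put $L=H+(H\cdot C-1)C$. Then $L\cdot C=1$, and $L$ is ample by the Nakai--Moishezon criterion. On the blow-up of $x$, the divisor $\rho^*L-\lambda E$ is not nef for any $\lambda>1/a$. Fujita's conjecture holds on this surface by Reider's theorem, but the example shows that actions with singular orbit closures need a different argument.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AltmannIlten}
K.~Altmann and N.~Ilten, \emph{Fujita's freeness conjecture for $T$-varieties of complexity one}, arXiv:1712.09927.

\bibitem{BB}
A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{BHK}
I.~Biswas, K.~Hanumanthu, and S.~S.~Kannan, \emph{On the Seshadri constants of equivariant bundles over Bott--Samelson varieties and wonderful compactifications}, arXiv:2201.04519.

\bibitem{BHN}
I.~Biswas, K.~Hanumanthu, and D.~S.~Nagaraj, \emph{Positivity of vector bundles on homogeneous varieties}, arXiv:1904.09310.

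\bibitem{Brion}
M.~Brion, \emph{Linearization of algebraic group actions}, in Handbook of Group Actions, Vol.~IV, International Press, 2018.

\bibitem{Dao}
K.~Dao, \emph{Fujita's very ampleness conjecture for $\PP^{n-1}$-bundles over curves}, arXiv:2611.09532.

\bibitem{Demailly}
J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in Complex Algebraic Varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem{EL}
L.~Ein and R.~Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem{GZZ}
Y.~Gu, L.~Zhang, and Y.~Zhang, \emph{Counterexamples to Fujita's conjecture on surfaces in positive characteristic}, Adv. Math. \textbf{400} (2022).

\bibitem{HMP}
M.~Hering, M.~Musta\c{t}\u{a}, and S.~Payne, \emph{Positivity properties of toric vector bundles}, Ann. Inst. Fourier \textbf{60} (2010), 607--640.

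\bibitem{Hirschowitz}
A.~Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 87--89.

\bibitem{Laface}
A.~Laface, \emph{Fujita freeness for projectivized toric vector bundles}, arXiv:2608.28438.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem{Mori}
S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem{Murayama}
T.~Murayama, \emph{Seshadri constants and Fujita's conjecture via positive characteristic methods}, arXiv:1905.03839.

\bibitem{Mustata}
M.~Musta\c{t}\u{a}, \emph{Vanishing theorems on toric varieties}, Tohoku Math. J. \textbf{54} (2002), 451--470.

\bibitem{MS}
M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

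\bibitem{ORSW}
G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde, and J.~A.~Wi\'sniewski, \emph{Small bandwidth $\CC^*$-actions and birational geometry}, arXiv:1911.12129.

\bibitem{OpenAI}
OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Payne}
S.~Payne, \emph{Fujita's very ampleness conjecture for singular toric varieties}, Tohoku Math. J. \textbf{58} (2006), 447--459.

\bibitem{Reider}
I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem{RW}
E.~A.~Romano and J.~A.~Wi\'sniewski, \emph{Adjunction for varieties with a $\CC^*$ action}, arXiv:1904.01896.

\bibitem{RoySaha}
P.~K.~Roy and P.~Saha, \emph{Positivity on simple $G$-varieties}, arXiv:2409.20376.

\bibitem{Sakai}
F.~Sakai, \emph{Reider--Serrano's method on normal surfaces}, in Algebraic Geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990, 301--319.

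\end{thebibliography}

\end{document}
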